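\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}

\title{The classification of Brouwer mapping classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Brouwer mapping class is the isotopy class, relative to finitely many orbits, of an orientation-preserving homeomorphism of the plane without fixed points. These classes were classified up to conjugacy by Handel for one and two orbits, by Le Roux for three, and by Bavard for four. We classify them for any number of orbits. Every class has a unique normal form, which is a finite sequence of surgeries along curves in marked annuli, and we determine exactly which normal forms occur. As an application, the conjugacy problem for Brouwer mapping classes presented by such surgeries is decidable.
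\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{Brouwer homeomorphism} is a homeomorphism $f$ of $\R^2$ that preserves the orientation and fixes no point. Each of its orbits is infinite, closed and discrete \cite{Bro12}. If $\OO$ is the union of $r\geq1$ orbits, the isotopy class $[f;\OO]$ of $f$ relative to $\OO$ is called a \emph{Brouwer mapping class}. Two classes $[f;\OO]$ and $[f';\OO']$ are \emph{conjugate} if some orientation-preserving homeomorphism $h$ satisfies $h(\OO)=\OO'$ and $[hfh^{-1};\OO']=[f';\OO']$.

The basic problem of Homotopy Brouwer Theory, which Handel founded in order to prove his fixed point theorem \cite{Han99}, is to describe these classes up to conjugacy. Handel solved it for $r\leq2$, and Le Roux \cite{LR17} for $r=3$. In those cases there are finitely many classes and they all come from flows. For $r=4$ there are infinitely many, and Bavard \cite{Bav17} classified them by a diagram with walls together with a \emph{tangle}, which is a curve in a twice-punctured cylinder. Her walls are defined for every $r$, but they do not determine the class.

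The foliations by Brouwer lines of Le Calvez \cite{LC04} give a second approach to the theory (see also \cite{LC21}). Schuback \cite{Sch25a} put the transverse trajectories of finitely many orbits in minimal position, using an oriented planar forest of leaf domains. In \cite{Sch25b} he applied these methods to recover and strengthen results of Handel. These structures depend on the foliation, and to our knowledge no classification was known for any $r\geq5$.

In this article we solve the problem for every $r$.

\subsection*{Description of the results}
Let $\T=\R/\Z$. An \emph{annulus} is a copy of $[0,1]\times\T$, with its orientation and the direction of its core. It has a \emph{lower circle} $\{0\}\times\T$ and an \emph{upper circle} $\{1\}\times\T$. Let $\Sigma$ be a finite disjoint union of annuli, with finitely many interior marked points. An \emph{isomorphism} between such surfaces is a homeomorphism respecting the marked sets, the orientations and the directions of the cores. Isotopies fix the marked points, but may move boundary points. A \emph{core curve} is an embedding of $\T$ in the interior of $\Sigma$ that avoids the marked points, and is homotopic to a directed core when these points are forgotten.

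A \emph{splice} of $\Sigma$ is a non-empty finite family of disjoint core curves, partitioned into cyclically ordered \emph{packets} $(c_1,\dots,c_p)$ with $p\geq2$. To perform the splice, cut $\Sigma$ along the curves and glue the side below $c_i$ to the side above $c_{i+1}$, matching the parametrizations. The $p$ curves created by this gluing are the \emph{seams} of the packet. The marked points and the boundary circles are not affected. For instance, a packet with two curves makes two annuli exchange their upper parts.

\begin{definition}\label{def:scheme}
A \emph{scheme} of length $k\geq0$ is a sequence $\Sigma_0,\dots,\Sigma_k$ of unions of $m$ annuli, in which each $\Sigma_j$ results from a given splice of $\Sigma_{j-1}$, called the $j$-th splice. We require the following graph to be a tree. It has a vertex for each lower circle and for each packet, and each curve of each splice gives an edge from its packet to the lower circle of its annulus.

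The annuli of $\Sigma_0$ are the \emph{sources} and those of $\Sigma_k$ are the \emph{sinks}. The scheme is \emph{normal} if:
\begin{itemize}[leftmargin=1.4cm]
\item[\textbf{(N0)}] Every source and every sink contains a marked point.
\item[\textbf{(N1)}] No two curves of the same splice are isotopic.
\item[\textbf{(N2)}] For $j\geq2$, each packet of the $j$-th splice contains at most one curve that can be isotoped off the seams of the $(j-1)$-th splice.
\end{itemize}

Two schemes of the same length are \emph{equivalent} if there are isomorphisms $h_j:\Sigma_j\to\Sigma_j'$ with the following property. For $j<k$, the map $h_j$ carries the splice of $\Sigma_j$ to that of $\Sigma_j'$, respecting parametrizations, packets and cyclic orders, and the induced isomorphism $h_j^+:\Sigma_{j+1}\to\Sigma_{j+1}'$ is isotopic to $h_{j+1}$.
\end{definition}

In Section \ref{sec:model} we associate to each scheme with $r$ marked points a homeomorphism of the plane with $r$ marked orbits, called its \emph{model}. It has one fixed saddle for each packet. The curves and the seams of the packet are the orbit spaces of its stable and unstable separatrices. Every half-orbit tends to a saddle or to infinity. The mapping class of the model is well defined up to conjugacy, and is called the \emph{class of the scheme}.

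\begin{thmx}\label{thm:A}
Every Brouwer mapping class relative to $r$ orbits is conjugate to the class of a normal scheme with $r$ marked points. Two normal schemes have conjugate classes if, and only if, they are equivalent.
\end{thmx}

The tree condition gives $\sum(p-1)=m-1$, where the sum runs over all packets. So a normal scheme has at most $r-1$ packets, and its model has at most $r-1$ fixed points.

It remains to decide when these fixed points can be removed. Consider the equivalence relation on the core curves of $\Sigma_0\sqcup\dots\sqcup\Sigma_k$ generated by three rules:
\begin{itemize}
\item Isotopic curves are related.
\item A curve of $\Sigma_{j-1}$ disjoint from the $j$-th splice is related to its copy in $\Sigma_j$.
\item The curves and the seams of a packet are all related.
\end{itemize}
A scheme is \emph{exposed} if each curve of each splice is related to a curve in a source or in a sink.

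\begin{thmx}\label{thm:B}
The class of a normal scheme contains a homeomorphism without fixed points if, and only if, the scheme is exposed. Consequently, for every $r\geq1$, the model construction is a bijection
\[
\left\{\begin{array}{c}\text{exposed normal schemes}\\ \text{with $r$ marked points}\end{array}\right\}\Big/\text{equivalence}
\ \longrightarrow\
\left\{\begin{array}{c}\text{Brouwer mapping classes}\\ \text{relative to $r$ orbits}\end{array}\right\}\Big/\text{conjugacy}.
\]
\end{thmx}

For $r\leq3$ all normal schemes have length at most one, and their models come from flows. For $r=4$ a second splice becomes possible, and one recovers a curve in a twice-marked annulus, as in Bavard's tangle. In general the length can reach $r-2$. Exposure is a real restriction, so Theorem \ref{thm:B} is also a fixed point theorem. These facts are explained in Section \ref{sec:examples}.

A scheme can be given by finite piecewise linear data. This allows us to state the last result.

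\begin{thmx}\label{thm:C}
There is an algorithm which, given two schemes satisfying \textup{(N0)}, decides whether their classes are Brouwer mapping classes and whether they are conjugate.
\end{thmx}

The only input from Homotopy Brouwer Theory is the theorem of Handel stated in Section \ref{sec:handel}. Several ideas come from other subjects. Recording separatrices as curves in orbit spaces, and the word \emph{scheme}, come from the classification of Morse--Smale diffeomorphisms up to topological conjugacy (see \cite{BGP19, GPS17}). Here the difficulty is that the separatrices must be recovered from an isotopy class. Condition (N2) imitates the greedy normal form of Cartier and Foata \cite{CF69}. The models are endperiodic, and the use of their compactified mapping tori is customary in Handel--Miller theory \cite{CCF21}. The necessity in Theorem \ref{thm:B} rests on the persistence of Nielsen classes in non-compact surfaces, as in \cite{FHP07}. It can be compared with the fixed point theorems of Xavier for non-oriented cycles of links \cite{Xav12}.

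\section{Preliminaries}

Throughout this section, $f$ is an orientation-preserving homeomorphism of the plane, possibly with fixed points. The set $\OO$ of \emph{marked points} is a non-empty finite union of infinite, closed and discrete orbits. For any space $U$ with marked points, $U^*$ denotes their complement in $U$.

\subsection{Homotopy Brouwer Theory}\label{sec:handel}
A \emph{line} is a properly embedded copy of $\R$ in the plane.

\begin{theorem*}[Handel \cite{Han99}]
Let $[f;\OO]$ be a Brouwer mapping class relative to $r$ orbits. If $r=1$, it is conjugate to the class of a translation. If $r\geq2$, some representative preserves a line disjoint from $\OO$ and each of its two sides, and both sides meet $\OO$.
\end{theorem*}

The second statement is \cite[Theorem 2.7]{Han99} combined with the straightening principle \cite[Lemma 3.5]{Han99}; see also \cite[Section 1]{Bav17}. Such a line is called a \emph{reducing line}.

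We use freely the standard facts on curves in surfaces. In particular, two systems of disjoint, pairwise non-isotopic essential curves that represent the same homotopy classes are ambient isotopic. We also use that homotopic orientation-preserving homeomorphisms of $\R^2\setminus\OO$ are isotopic \cite{Eps66, CC15}.

\subsection{Cusps and exits}
Let $X=\R^2\setminus\OO$, let $\widetilde X$ be its universal cover, and let $F$ be the deck group. The lifts of all powers of $f$ form a group $G$. A lift of $f^n$ is said to have \emph{degree} $n$. Thus $G$ is the fundamental group of the mapping torus of $f|_X$.

Exhaust the plane by closed discs $K_n$, where $K_n$ contains $n+1$ marked points. Gluing hyperbolic pairs of pants, we obtain a complete metric of the first kind on $X$ in which the $\partial K_n$ are geodesics of length one and the punctures are parabolic. The parabolic points of $\partial\widetilde X$ are called \emph{cusps}. They form a dense subset $\CC$ of this circle.

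An \emph{exit} is a decreasing sequence $(V_n)$, where $V_n$ is a component of the preimage of $X\setminus K_n$. By cofinality, this notion does not depend on the exhaustion by discs. Each lift of a ray of $X$ that tends to infinity in the plane defines an exit. The boundary geodesic of $V_n$ that faces a given base point goes to infinity with $n$, so the sets $V_n$ shrink to a point of $\partial\widetilde X$. Two distinct exits are separated by lifts of some $\partial K_n$, and so are an exit and a cusp. We may therefore regard exits as points of $\partial\widetilde X\setminus\CC$. An exit is \emph{simple} if it is defined by a lift of a properly embedded ray that starts at a marked point and meets no other one.

The cyclic order of three cusps or exits can be read topologically. Draw a tripod in $\widetilde X$ whose legs define them, and take the cyclic order of the legs at the center. Hence $G$ preserves this order, and acts on $\partial\widetilde X$. The same description applies to any open disc $U\subset\R^2$. The inclusion $U^*\to X$ is $\pi_1$-injective, and the cusps of a lift of $U^*$ have the same cyclic order whether it is computed in $U^*$ or in $X$.

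\begin{lemma}\label{lem:centralizer}
A non-trivial element of $F$ fixes no exit. If $t\in G$ has degree one, then its centralizer in $G$ is $\langle t\rangle$.
\end{lemma}

\begin{proof}
If $a\in F\setminus\{1\}$ preserves each of the convex sets $V_n$, then its closed geodesic or its puncture lies outside the interior of every $K_n$. This is impossible.

For the second statement, it suffices to show that no $a\in F\setminus\{1\}$ commutes with $t$. Since $F$ is free, $a$ has non-zero image in one of the successive quotients of the lower central series. This quotient embeds naturally in a tensor power of $H_1(X)$. If $a$ commuted with $t$, we would obtain a non-zero $f$-invariant tensor. But $f$ permutes the natural basis of this tensor power without finite orbits.
\end{proof}

We call \emph{Nielsen data} of $[f;\OO]$ the group $G$, its degree map, and the cyclically ordered $G$-set $\CC$. A conjugacy of mapping classes induces an isomorphism of Nielsen data, whose extension to the circles respects exits and simple exits.

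\begin{lemma}\label{lem:recognition}\
\begin{itemize}[leftmargin=1.2cm]
\item[\textup{\textbf{(i)}}] Suppose that an isomorphism of torsion-free Fuchsian groups comes with an equivariant, cyclic order preserving bijection between dense subsets of the circle. Then both are induced by an orientation-preserving homeomorphism of the quotient surfaces.
\item[\textup{\textbf{(ii)}}] Mapping classes with isomorphic Nielsen data are conjugate.
\item[\textup{\textbf{(iii)}}] If $U\supset\OO$ is an $f$-invariant open disc and $U^*\to X$ is a homotopy equivalence, then $[f|_U;\OO]$ is conjugate to $[f;\OO]$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), the bijection extends to an equivariant homeomorphism of the circle. Its Douady--Earle extension \cite{DE86} is an equivariant homeomorphism of the disc. In (ii), we thus obtain a homeomorphism $h:X\to X'$, which extends over the punctures. The maps $hfh^{-1}$ and $f'$ induce the same outer automorphism of $F'$, so they are homotopic, hence isotopic. Item (iii) follows from (ii) and the description of the order by tripods.
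\end{proof}

\subsection{Gluing along a reducing line}
Suppose that $f$ preserves two disjoint open half-planes $U_1$ and $U_2$. Assume that both meet $\OO$, and that their complement is a line, or a closed band between two lines, disjoint from $\OO$.

Fix a lift of this line or band, and let $t$ be the lift of $f$ preserving it. Let $(G_i,\CC_i)$ be the Nielsen data of $f|_{U_i}$, computed in the adjacent lift of $U_i^*$. Then $t$ restricts to an element $t_i\in G_i$. All rays landing on the chosen lift of $\partial U_i$ define the same exit $e_i$ of the plane $U_i$. This exit is simple and fixed by $t_i$. We call it the \emph{boundary exit} of $U_i$.

\begin{lemma}\label{lem:gluing}
The conjugacy class of $[f;\OO]$ is determined by the isomorphism types of $(G_1,\CC_1,t_1,e_1)$ and $(G_2,\CC_2,t_2,e_2)$.
\end{lemma}

\begin{proof}
The lifts of $U_1^*$ and $U_2^*$ are the vertices of a tree, on which $G$ acts with quotient an edge. Hence $G=G_1*_{t_1=t_2}G_2$, and $\CC$ is the disjoint union of the $G$-sets induced from $\CC_1$ and $\CC_2$.

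Given three cusps, consider the median of the three vertices containing them. Each cusp either belongs to this median vertex, or lies beyond one of its boundary lines, and no two lie beyond the same line. Replace each cusp of the second kind by the exit of the corresponding line. By Lemma \ref{lem:centralizer}, we obtain three distinct points. A tripod in the median vertex that ends at these cusps and lines extends to a tripod for the original cusps. So the cyclic order on $\CC$ is determined by those on the sets $\CC_i\cup G_ie_i$, and Lemma \ref{lem:recognition} applies.
\end{proof}

\section{The model of a scheme}\label{sec:model}

A splice describes how the orbit space of a flow changes across a level of saddles. We first build this flow, and then put such flows end to end.

\subsection{Construction of the model}
Consider a splice from $\Sigma$ to $\Sigma^+$. Choose coordinates $\Sigma=E\times\T$, where $E$ is a union of intervals, in which each curve of the splice has the form $\theta\mapsto(x,\theta)$. They induce coordinates $\Sigma^+=E^+\times\T$.

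Slit $E\times\R$ along the corresponding half-lines $\{x\}\times[0,\infty)$, and reglue the lips by the rule of the splice. The resulting surface $W$ is the \emph{block} of the splice. Denote its real coordinate by $y$. The part $y<0$ is $E\times(-\infty,0)$ and the part $y>0$ is $E^+\times(0,\infty)$. A packet of $p$ curves gives a cone point of angle $2\pi p$ on the level $y=0$.

Let $g$ be the time-one map of the vector field $\min(1,d/\varepsilon)\,\partial_y$, where $d$ is the distance to the cone points and $\varepsilon>0$ is small. Each marked point $(x,\theta)$ gives a marked orbit $\{x\}\times(\theta+\Z)$. Each cone point is a \emph{saddle}, with $p$ stable and $p$ unstable separatrices, and with fixed point index $1-p$. The complement of the saddles and their unstable separatrices is a union of invariant strips, whose quotient by $g$ is identified with $\Sigma$ through the part $y\leq-1$. Symmetrically, the complement of the saddles and their stable separatrices has quotient $\Sigma^+$.

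Now let $W_1,\dots,W_k$ be the blocks of a scheme, and let $S_j$ be the infinite cyclic cover of $\Sigma_j$. It is a union of $m$ strips, embedded as an invariant open set in both $W_j$ and $W_{j+1}$. Put
\[
P=W_1\cup_{S_1}W_2\cup_{S_2}\dots\cup_{S_{k-1}}W_k,
\]
and $P=S_0$ if $k=0$. The time-one maps define a homeomorphism $g$ of $P$, with a set $\OO$ of marked points. We write
\[
P_{\leq j}=S_0\cup W_1\cup\dots\cup W_j\quad\text{and}\quad P_{\geq j}=S_j\cup W_{j+1}\cup\dots\cup W_k.
\]

To visualize $P$, choose a \emph{cross arc} joining the two boundary lines of each strip. Take those of $S_j$ far enough forward to be disjoint from those of $S_{j-1}$. They cut $P$ into compact pieces of the blocks and $2m$ half-strips, one for each source and each sink. In particular, $P$ is a Hausdorff surface. Up to homotopy, attaching $W_j$ amounts to joining each new saddle to the strips that contain its stable separatrices. Thus $P$ has the homotopy type of the graph in Definition \ref{def:scheme}.

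It follows that $P$ is a closed disc minus $2m$ boundary points. Its ends are alternately sources and sinks, and its boundary lines cover the boundary circles of the scheme. The \emph{model} is the restriction of $g$ to the interior of $P$, which is a plane.

Since cross arcs cut $P$ into discs, each component of $P_{\geq j}$ is also a disc minus boundary points. Its ends correspond alternately to annuli of $\Sigma_j$ and to sinks. Define a permutation $\sigma_j$ of the annuli of $\Sigma_j$ by requiring that the lower circle of $A$ and the upper circle of $\sigma_j(A)$ bound the same sink. The cycles of $\sigma_j$ then list the annuli belonging to each component of $P_{\geq j}$, in their cyclic order.

The stable separatrices of $W_{j+1}$ are disjoint proper rays in $P_{\geq j}$. Removing them, together with their saddles, leaves $P_{\geq j+1}$. This gives two properties of any packet of the $(j+1)$-th splice:
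\begin{itemize}[leftmargin=1.4cm]
\item[\textbf{(P1)}] Its seams belong to pairwise distinct components of $P_{\geq j+1}$.
\item[\textbf{(P2)}] Its curves lie in annuli of a single cycle of $\sigma_j$, which are distinct by the tree condition. Its cyclic order is the one induced by that cycle.
\end{itemize}

\subsection{Independence of the choices}
Suppose that some consecutive blocks are glued using the same coordinates on each intermediate surface. Their union $W$ then carries a flow. Its \emph{skeleton} consists of its incoming and outgoing half-strips, taken far out, together with its boundary lines and the flow lines through marked points.

\begin{lemma}\label{lem:skeleton}
Replace $W$ by another such union $W'$, with simply connected components. Suppose that there is an orientation-preserving homeomorphism of the skeleta that respects the flows, the marked points and the gluings to the other blocks. Then the class of the model is unchanged up to conjugacy.
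\end{lemma}

\begin{proof}
Removing the half-strips from $W$ leaves compact discs, which the flow lines of the skeleton cut into unmarked discs. The boundaries of these discs can be read from the skeleton. So the homeomorphism extends to $H:W\to W'$, and then, by the identity, to the rest of the model. The maps $HgH^{-1}$ and $g'$ agree outside finitely many discs with disjoint unmarked interiors. They are isotopic by the Alexander trick.
\end{proof}

\begin{proposition}\label{prop:welldefined}
Up to conjugacy, the class of the model does not depend on the choices, and it is unchanged if the identifications between the blocks are modified by isotopies of the surfaces $\Sigma_j$. In particular, equivalent schemes have conjugate classes.
\end{proposition}

\begin{proof}
The components of the blocks are glued along strips in the pattern of a tree. A change in the lifts of the identifications is therefore absorbed by applying powers of $g$ to these components. Lemma \ref{lem:skeleton} deals with the choice of $\varepsilon$ and with reparametrizations of $E$.

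Next, let $\psi_s$ be the lift to $S_j$ of an isotopy of $\Sigma_j$ starting at the identity. Let $(P^s,g_s)$ be obtained by identifying $x\in S_j\subset P_{\geq j}$ with $\psi_s(x)\in P_{\leq j}$. Let $\gamma$ be a system of unmarked cross arcs of $S_j$. By isotopy extension, there is a compactly supported isotopy $\zeta_s$ of $S_j^*$ that agrees with $\psi_s$ near $\gamma$. Define $H_s:P^0\to P^s$ to be $\zeta_s$ on the part of $P_{\leq j}$ before $\gamma$, and the identity on the part of $P_{\geq j}$ after $\gamma$. Then $H_s^{-1}g_sH_s$ is an isotopy relative to $\OO$.

Two choices of coordinates for a splice differ, after reparametrizing $E$, by a homeomorphism $\chi$ that fixes its curves pointwise. By the previous paragraph, we may assume that $\chi$ is the identity near these curves. Take $\varepsilon$ small. Since the graph of the scheme is a tree, we can lift $\chi$ to $E\times\R$ so that it is the same integer translation near all the curves of a given packet. This lift extends to a conjugacy between the two blocks, equal to a power of $g$ near each saddle and its separatrices. It induces $\chi$ on $\Sigma$ and $\chi^+$ on $\Sigma^+$, so the models are conjugate.

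Finally, an equivalence $(h_j)$ transports coordinates from one scheme to the other. The blocks are then the same, and the identifications differ by the maps $h_{j+1}^{-1}h_j^+$, which are isotopic to the identity.
\end{proof}

\subsection{Reduction to normal form}
We use two moves and their inverses.
\begin{itemize}[leftmargin=1.4cm]
\item[\textbf{(M1)}] If the curves of a splice are disjoint from the seams of the preceding one, perform the two splices at once.
\item[\textbf{(M2)}] Suppose that a splice contains packets $(c,a_1,\dots,a_p)$ and $(c',b_1,\dots,b_q)$, where $c$ is below $c'$ and they bound an unmarked band containing no other curve of the splice. Replace these packets by $(c,a_1,\dots,a_p,b_1,\dots,b_q)$.
\end{itemize}
In (M2), the result of the splice changes only by the removal of an unmarked band. We identify the two results by a homeomorphism of the factors $E^+$ that matches the endpoints and the coordinates of the marked points, and we transport the later splices accordingly.

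The moves and their inverses produce schemes. Indeed, performing only some packets of a splice creates no torus, since $E^+$ is immersed in the level $y=0$, which is a forest. The moves preserve $\sum(p-1)$, so $P$ keeps Euler characteristic one. They also preserve the cyclic permutation $\sigma_0$, so $P$ stays connected. Hence the graph is still a tree.

In coordinates where all the curves involved are straight, the moves do not change the skeleton. By Lemma \ref{lem:skeleton}, they preserve the class. They clearly preserve (N0).

\begin{proposition}\label{prop:normalize}
Every scheme satisfying \textup{(N0)} has the same class as a normal scheme.
\end{proposition}

\begin{proof}
Let $w_j$ be the sum of $p-1$ over the packets of the $j$-th splice. We show that, if the scheme is not normal, we can decrease in lexicographic order the pair formed by $\sum_j jw_j$ and the total number of curves.

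If (N1) fails, two adjacent curves bound an unmarked band. They belong to different packets by the tree condition. Then (M2) removes one curve and keeps every $w_j$.

If (N2) fails for the $j$-th splice, then after an equivalence this splice has a packet $(c,a_1,\dots,a_p,c',b_1,\dots,b_q)$ in which $c$ and $c'$ miss the preceding seams. Let $\bar c$ and $\bar c'$ be close parallel copies, just above $c$ and $c'$. By the inverse of (M2), we replace the packet by
\[
(c,a_1,\dots,a_p),\qquad (c',b_1,\dots,b_q),\qquad(\bar c,\bar c'),
\]
omitting the first one if $p=0$ and the second one if $q=0$. By the inverse of (M1), we perform $(\bar c,\bar c')$ before the other packets. By (M1), we then absorb it in the $(j-1)$-th splice. This decreases $\sum_j jw_j$.
\end{proof}

\section{Asymptotic behavior of the models}

In this section, the scheme satisfies (N0). We show that invariant exits come from the sources and sinks, and that the sources and sinks can be recovered from the mapping class.

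We work in the universal cover of $P^*$, whose interior is $\widetilde X$. A \emph{lifted source} is a component $S$ of the preimage of $S_0^*$. It is the universal cover of $A^*$, for some source $A$, and its stabilizer $G_S\subset G$ is $\pi_1(A^*)$. Lifted sinks are defined in the same way. Each cusp, and each lifted boundary line, belongs to exactly one lifted source and exactly one lifted sink.

Let $S$ be a lifted sink and let $t\in G_S$ have degree one. For a path $\alpha\subset S$ from a point $x$ to $tx$, the ray $\alpha\cdot t\alpha\cdot t^2\alpha\cdots$ defines an exit $e(S,t)$. Every compact subset of $S_k$ goes to infinity under forward iteration. Hence this exit does not depend on $\alpha$, and
\begin{equation}\label{eq:limit}
t^nq\longrightarrow e(S,t)\quad\text{as }n\to+\infty,\text{ for every cusp $q$ of $S$.}
\end{equation}
For a lifted source we define $e(S,t)$ using $t^{-1}$, and \eqref{eq:limit} holds as $n\to-\infty$.

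\subsection{A tree describing the exits}
Cut each source and each sink, by arcs joining its two circles, into rectangles with one marked point each. The lifts of these arcs to the $2m$ half-strips are called \emph{rungs}. We number them by their \emph{depth}, which increases towards the end. The map $g$ sends every sufficiently deep rung to a rung. It increases the depth in the sinks and decreases it in the sources.

We start the half-strips far enough for the compact part of $P$ to contain a marked point. Then we add finitely many disjoint arcs in this part, with endpoints on $\partial P$, so that each complementary region contains exactly one marked point. Now $P^*$ retracts by deformation onto the union of $\partial P$ and all the arcs. Hence the lifted boundary lines and the lifted arcs are the vertices and the edges of a tree $\LL$.

Let $\LL_n$ be the forest formed by all the vertices and the rungs of depth at least $n$. Let $Q_n$ be the union of $\partial P$ and of the half-strips from depth $n$ onwards. The complements of suitable thin neighborhoods of the $Q_n$ are discs $K_n$ exhausting the plane. The components of the preimage of $X\setminus K_n$ correspond to the components of $\LL_n$.

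Given an exit, project a base vertex onto the associated decreasing sequence of subtrees. The projections either stabilize or run along a ray. Therefore \emph{an exit is either a vertex of $\LL$, or an end of $\LL$ represented by a ray of rungs whose depths tend to infinity}. Distinct vertices or ends give distinct exits, since no edge belongs to every $\LL_n$.

\subsection{Invariant exits}

\begin{lemma}\label{lem:exits}
Suppose that an element $t\in G$ of degree one fixes an exit $e$. Then $e=e(S,t)$ for some lifted source or sink $S$ with $t\in G_S$. If $e$ is simple, then $t$ is represented in the corresponding annulus by a core curve.
\end{lemma}

\begin{proof}
If $e$ is a vertex, then $t$ preserves this lifted boundary line, and either of the two strips containing it can be taken as $S$.

Otherwise, $e$ is given by a ray of rungs $x_1x_2\cdots$. Since $te=e$, there is an integer $l$ with $tx_i=x_{i+l}$ for all large $i$. We have $l\neq0$, because $g$ fixes no rung. Assume that $l>0$, the other case being symmetric. The depth of $t^nx_i$ tends to infinity with $n$, so $x_i$ is a sink rung for all large $i$. Consecutive rungs share a vertex, and this vertex belongs to only one lifted sink. So a tail of the ray lies in one lifted sink $S$. This gives $t\in G_S$ and $e=e(S,t)$.

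Now assume that $e$ is simple, and by symmetry that $S$ covers a sink $A$. Give the interior of $A^*$ a hyperbolic metric of finite area. Suppose that $t$ is not represented by a simple curve. It is primitive, as it has degree one. So it is hyperbolic, and its repelling and attracting points $\xi^-,\xi^+$ are linked with $a\xi^-,a\xi^+$ for some $a\in G_S$. Multiplying $a$ on the right by a power of $t$, we may assume that $a\in F$.

The cusps of $S$ are dense in the circle at infinity of this metric, and have the same cyclic order there as in $\partial\widetilde X$. Hence the identity on these cusps extends to a monotone $G_S$-equivariant map $\pi$ from $\partial\widetilde X$ to that circle. Applying \eqref{eq:limit} to two cusps on opposite sides of the axis of $t$, we get $\pi^{-1}(\xi^+)=\{e\}$.

Since $e$ is simple, it is joined to some cusp $q\in\CC$ by a line disjoint from its other $F$-translates. So the pair $\{q,e\}$ is not linked with its image under $t^nat^{-n}\in F$. Equivalently, $\{t^{-n}q,e\}$ is not linked with its image under $a$. But $\pi(q)\neq\xi^+$, so the images of these two pairs under $\pi$ converge to $\{\xi^-,\xi^+\}$ and $\{a\xi^-,a\xi^+\}$, which are linked. This is a contradiction. Finally, a simple curve of degree one is a core curve.
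\end{proof}

\subsection{Recovering the sources and sinks}

\begin{lemma}\label{lem:sources}
Let $\Phi$ be an isomorphism between the Nielsen data of two schemes satisfying \textup{(N0)}. Then there is an isomorphism $\eta:\Sigma_0\to\Sigma_0'$ that induces $\Phi$, up to conjugation, on the fundamental group of each punctured source. Moreover, $\eta$ sends the two circles bounding any sink to two circles bounding a sink.
\end{lemma}

\begin{proof}
Fix $t\in G$ of degree one. For cusps $q,q'$, write $q\sim q'$ if, for every disc $K$ and all large $n$, the cusps $t^{-n}q$ and $t^{-n}q'$ belong to the same component of the preimage of $X\setminus K$. This relation does not depend on $t$. It is preserved by $\Phi$, which is induced by a homeomorphism by Lemma \ref{lem:recognition}.

We claim that $q\sim q'$ if, and only if, the two cusps belong to the same lifted source. The condition is clearly sufficient. Conversely, let $v$ and $v'$ be boundary lines of the lifted sources of $q$ and $q'$. A path from $q$ to $v$ in the lifted source goes to infinity under backward iteration, and similarly for $q'$ and $v'$. So if $q\sim q'$, the segment of $\LL$ from $t^{-n}v$ to $t^{-n}v'$ consists of rungs whose least depth tends to infinity. For large $n$, each of these segments is sent to the next one by $t^{-1}$. They cannot contain a sink rung, since its depth would decrease. Hence $v$ and $v'$ belong to the same lifted source, which proves the claim.

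Thus $\Phi$ sends the cusps of each lifted source $S$ to the cusps of a lifted source $S'$, and $G_S$ to $G_{S'}$. By Lemma \ref{lem:recognition}(i), this is induced by an orientation-preserving homeomorphism between the interiors of the punctured annuli. It respects the marked punctures and the degree. After an isotopy, it extends to an isomorphism of annuli. This defines $\eta$. The same argument gives an isomorphism between the unions of the sinks.

It remains to see that these two isomorphisms induce the same bijection on boundary circles. Let $v$ be a lifted boundary line, and let $\tau$ be the element of degree one preserving it. As an exit, $v$ equals $e(S,\tau)$, both for the lifted source and for the lifted sink containing it. By \eqref{eq:limit}, both isomorphisms send $v$ to the lifted boundary line whose exit is $\Phi(v)$.
\end{proof}

\section{Existence of normal forms}

\begin{proposition}\label{prop:existence}
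Every Brouwer mapping class is conjugate to the class of a normal scheme.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:normalize}, it suffices to find a scheme satisfying (N0). We argue by induction on $r$. If $r=1$, Handel's theorem gives the scheme of length zero with one marked point.

Let $r\geq2$. Choose a representative that preserves the two sides $U_1,U_2$ of a reducing line. By Lemma \ref{lem:recognition}(iii), its class on $U_i$ is conjugate to the Brouwer mapping class $[f;\OO\cap U_i]$. By induction, this is the class of a scheme $\mathfrak S_i$ satisfying (N0). Let $P_i$ be the surface of its model. By Lemma \ref{lem:exits}, the element $t_i$ and the boundary exit $e_i$ correspond to a core curve $c_i$ in a source or in a sink of $\mathfrak S_i$. If $c_i$ is isotopic to a boundary circle, then $e_i$ is a lifted boundary line, and we may place $c_i$ in a source or in a sink as we wish.

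By Lemma \ref{lem:gluing}, it is enough to construct a scheme satisfying (N0) whose model consists of the interiors of $P_1$ and $P_2$, separated by a line or an unmarked band, with boundary exits $e_1$ and $e_2$. The tree condition is then automatic, as the model is contractible. In each of the three cases below, we perform the splices of $\mathfrak S_1$ and then those of $\mathfrak S_2$, leaving the other annuli untouched.

\smallskip
\noindent\emph{Case (1): One curve is isotopic to an upper circle and the other to a lower circle.}
Glue these two circles together, at every stage. The new model is the union of $P_1$ and $P_2$ along the corresponding boundary lines, as required.

\smallskip
\noindent\emph{Case (2): Both curves lie in sources, or both in sinks, and Case (1) does not hold.}
By symmetry, assume that they lie in sources. Splice the union of all the sources along the packet $(c_1,c_2)$, and take the result as the new $\Sigma_0$. All its annuli are marked, because Case (1) does not hold. As first splice, take the packet formed by the two seams. It restores the original sources, now with seams $c_1$ and $c_2$. Continue with $\mathfrak S_1$ and $\mathfrak S_2$.

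The stable manifold of the new saddle is an invariant line, whose complement is $P_1\sqcup P_2$. The lift of $c_i$ is an unstable separatrix of this saddle, so it lands on the line. Hence the boundary exits are $e_1$ and $e_2$.

\smallskip
\noindent\emph{Case (3): Neither curve is isotopic to a boundary circle, one lies in a source and the other in a sink.}
Say that $c_1$ lies in a source. Add an unmarked annulus $Z$, with a core curve $z$. As in Case (2), add a first splice whose seams are $c_1$ and $z$. After the splices of $\mathfrak S_1$ and $\mathfrak S_2$, add a last splice along $(z,c_2)$. Condition (N0) holds, since each $c_i$ has marked points on both sides.

The stable manifold of the first saddle and the unstable manifold of the last one are disjoint invariant lines. Their complement consists of $P_1$, $P_2$ and the unmarked strip covering $Z$. This strip is the middle component, because the lift of $z$ joins the two saddles. The boundary exits are $e_1$ and $e_2$, as before.
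\end{proof}

\section{Loops traveling across a scheme}

In this section, the scheme is normal. We describe which curves of the surfaces $\Sigma_j$ become homotopic in the mapping torus $M$ of $g|_{P^*}$. The space $M$ is aspherical, with fundamental group $G$.

Let $Y_j$ be the quotient of $\Sigma_{j-1}$ in which the curves of each packet of the $j$-th splice are identified, through their parametrizations, to a single circle called a \emph{binding}. It is equally the quotient of $\Sigma_j$ in which the seams of each packet are identified. The pieces obtained by cutting along the curves are the \emph{pages} of $Y_j$.

The flow identifies the mapping torus of $W_j$ with $W_j\times\T$. After shearing the factor $\T$ by the function $y$, the suspended marked orbits become lines $\{x\}\times\R\times\{\theta\}$. So the mapping torus of $W_j^*$ retracts onto the level $y=0$, which is $Y_j^*$. Those of $S_{j-1}^*$ and $S_j^*$ retract onto the levels $y=-1$ and $y=1$, which are $\Sigma_{j-1}^*$ and $\Sigma_j^*$. Consequently, $M$ is homotopy equivalent to the union of the mapping cylinders of
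\begin{equation}\label{eq:zigzag}
\Sigma_0^*\longrightarrow Y_1^*\longleftarrow\Sigma_1^*\longrightarrow Y_2^*\longleftarrow\cdots\longrightarrow Y_k^*\longleftarrow\Sigma_k^*.
\end{equation}
We denote by $\iota_j:\Sigma_j^*\to M$ the resulting maps. They are $\pi_1$-injective on each annulus, because the strips are discs in $P$. Thus \eqref{eq:zigzag} presents $G$ as the fundamental group of a graph of groups \cite{Ser80}.

By a \emph{loop} we mean a free homotopy class of closed curves of degree one in some $\Sigma_j^*$. By a \emph{node} we mean such a class in some $Y_j^*$. Let $\NN$ be the graph whose vertices are the loops and the nodes, in which each loop is joined to its images under \eqref{eq:zigzag}. We give height $j$ to the loops of $\Sigma_j^*$, and height $j-\frac12$ to the nodes of $Y_j^*$.

\begin{lemma}\label{lem:graph}\
\begin{itemize}[leftmargin=1.2cm]
\item[\textup{\textbf{(i)}}] Two loops are homotopic in $M$ if, and only if, they lie in the same component of $\NN$.
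\item[\textup{\textbf{(ii)}}] A node with at least two neighbors is of one of two types. Either it is \emph{regular}: its neighbors are the two copies, in $\Sigma_{j-1}$ and $\Sigma_j$, of a closed curve contained in a page. Or it is \emph{singular}: its neighbors are the curves and the seams of one packet.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Proof of (i):} Adjacent vertices are homotopic in $M$. Conversely, if two loops are homotopic in $M$, then an element of $G$ fixes two corresponding vertices of the Bass--Serre tree of \eqref{eq:zigzag}. It fixes the segment between them, and its conjugacy classes in the successive vertex groups form a path in $\NN$.

\emph{Proof of (ii):} Consider the universal cover of a component of $Y_j^*$. Its lifted pages and lifted bindings are the vertices of a bipartite tree $T$. Each lift of an annulus of $\Sigma_{j-1}^*$ or $\Sigma_j^*$ defines a subtree of $T$, which we call a sheet. A lifted page belongs to exactly two sheets, one of each kind. A lifted binding of a packet with $p$ curves is adjacent to $2p$ pages. It belongs to $2p$ sheets, and these use different pairs of pages. Therefore, two distinct sheets have no infinite path in common.

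Let $t$ represent a node. Its neighbors are given by the $t$-invariant sheets. If there are two such sheets, then $t$ has no axis in $T$. So it fixes a non-empty subtree, which meets every invariant sheet. This subtree contains at most one binding. Otherwise, $t$ would preserve two boundary lines of one lifted page, both lying over curves of the splice. That page would be an unmarked band between two curves, contradicting (N1).

If the fixed subtree contains no binding, it is a single page, and the node is regular. If it contains a binding, then $t$ generates the stabilizer of this binding. The fixed subtree consists of the binding and its $2p$ pages, and the node is singular.
\end{proof}

A closed curve in a page that is homotopic to a simple curve in the annulus is also homotopic to one in the page. So if one neighbor of a regular node is a core curve, so is the other. It follows that
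\begin{equation}\label{eq:related}
\begin{gathered}
\text{the loops in the component of $\NN$ containing a packet}\\
\text{are exactly the core curves related to the curves of that packet.}
\end{gathered}
\end{equation}

The next lemma shows that a normal scheme performs each splice as early as possible. It is the reason why the normal form is unique.

\begin{lemma}\label{lem:greedy}
Let $d,d'$ be distinct loops of $\Sigma_j^*$ whose annuli belong to the same cycle of $\sigma_j$. They are homotopic in $M$ if, and only if, they are represented by curves of the same packet of the $(j+1)$-th splice.
\end{lemma}

\begin{proof}
The condition is clearly sufficient. Conversely, consider a shortest path from $d$ to $d'$ in $\NN$. A loop has at most one neighbor above it and one below it. So every interior local extremum of the height along the path is a singular node.

At a local maximum, the path goes through two curves $c,c'$ of one packet. Suppose that neither is an endpoint of the path. Then the path continues downwards from both, through nodes with at least two neighbors. By Lemma \ref{lem:graph}(ii), both curves can be isotoped off the preceding seams, which contradicts (N2). Thus every local maximum is adjacent to $d$ or to $d'$, and comes from a packet of the $(j+1)$-th splice.

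Delete the two edges at each of these maxima. The remaining path joins two loops of $\Sigma_j^*$ that belong to the same component of $P_{\geq j}$. Suppose that it is not reduced to a point. Then it descends to a singular node of some $Y_i^*$, with $i\leq j$, and climbs back. Its two monotone halves start at distinct seams of one packet, and each of them stays in one component of $P_{\geq i}$. These components are distinct by (P1). This is a contradiction, since $P_{\geq j}\subset P_{\geq i}$.

So the path consists only of the deleted edges. It cannot have two maxima, since the loop between them would have two neighbors above it. Hence $d$ and $d'$ belong to one packet.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}

\begin{proposition}\label{prop:unique}
Consider two normal schemes, a degree-preserving homotopy equivalence $\Phi:M\to M'$, and an isomorphism $\eta_0:\Sigma_0\to\Sigma_0'$ with $\Phi\iota_0\simeq\iota_0'\eta_0$. Assume that $\eta_0$ sends the two circles bounding any sink to two circles bounding a sink. Then the schemes are equivalent.
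\end{proposition}

\begin{proof}
Suppose that we have constructed an isomorphism $\eta_j:\Sigma_j\to\Sigma_j'$ that induces the same bijection of boundary circles as $\eta_0$, and satisfies $\Phi\iota_j\simeq\iota_j'\eta_j$. Then $\eta_j$ conjugates $\sigma_j$ to $\sigma_j'$. By (P2), the permutation $\sigma_j$ is trivial exactly when $j=k$. So both schemes stop at the same stage, and at that stage we put $h_k=\eta_k$.

Assume that $j<k$. By Lemma \ref{lem:greedy}, the map $\eta_j$ sends the isotopy classes of the curves of the next splice to the corresponding classes in $\Sigma_j'$, and it respects the packets. By (P2), it respects their cyclic orders. By (N1), it is therefore isotopic to an isomorphism $h_j$ that carries one splice to the other, with the parametrizations.

We must now choose $h_j$ with some care, because rotating one curve of a packet by a full turn changes $h_j^+$ by Dehn twists along the seams. Represent $\iota_j$ and $\iota_{j+1}$ by maps that factor through $Y_{j+1}^*$, and do the same for the other scheme. Let $H$ be a homotopy from $\Phi\iota_j$ to $\iota_j'h_j$. For a packet $(c_1,\dots,c_p)$, the restrictions of $H$ to the curves $c_i$ are $p$ paths in the free loop space of $M'$, all with the same endpoints.

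Since $M'$ is aspherical, the fundamental group of this component of the free loop space is the centralizer of an element of degree one. By Lemma \ref{lem:centralizer}, it is generated by the full rotation of the parameter. Modify $h_j$ by an isotopy, supported near the curves, that rotates each $c_i$ by a suitable integer number of turns, and prolong $H$ by this isotopy. The $p$ paths become homotopic with fixed endpoints. By homotopy extension, we may assume that they are equal.

Once this is done for every packet, $H$ descends to $Y_{j+1}^*\times[0,1]$. Composing with the map $\Sigma_{j+1}^*\to Y_{j+1}^*$, we obtain $\Phi\iota_{j+1}\simeq\iota_{j+1}'h_j^+$. We put $\eta_{j+1}=h_j^+$ and continue. The sequence $(h_j)$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Existence is Proposition \ref{prop:existence}. Equivalent schemes have conjugate classes by Proposition \ref{prop:welldefined}. Conversely, a conjugacy between the classes of two normal schemes gives an isomorphism of Nielsen data, and hence a degree-preserving homotopy equivalence $M\to M'$. Lemma \ref{lem:sources} provides the isomorphism $\eta_0$ required in Proposition \ref{prop:unique}. So the schemes are equivalent.
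\end{proof}

\section{Proof of Theorem \ref{thm:B}}

Fix a normal scheme. We prove the two implications separately. The bijection then follows from Theorem \ref{thm:A}.

\subsection{Removing the saddles}
Assume that the scheme is exposed. We will arrange that every saddle is joined to infinity by separatrices, and then cut the plane along them.

A \emph{connection} is a path in $\NN$ with monotone height and regular interior nodes, which starts at a singular node and ends at a singular node or at a loop of $\Sigma_0^*\cup\Sigma_k^*$. We disregard its direction. There are finitely many connections, and distinct ones have no loop in common. By \eqref{eq:related}, their loops are core curves, and each singular node is joined to a source or a sink by a chain of connections.

We claim that two loops of the same $\Sigma_j^*$ that lie on connections have geometric intersection number zero. This number does not change when both loops cross regular nodes. Follow the two connections downwards, until one of them stops. If it stops at a singular node, its last loop is a seam. The other loop is then a seam or lies in a page, so the number is zero. Otherwise, both connections reach $\Sigma_0$. Then both have singular nodes at their upper ends, and we apply the same argument upwards. This proves the claim.

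In each $Y_j$, we can therefore represent the regular nodes of all connections by disjoint core curves inside the pages. We represent the singular nodes by the bindings. For $0<j<k$, the loops of $\Sigma_j^*$ that lie on connections are now represented by two systems of disjoint curves, one coming from $Y_j$ and one from $Y_{j+1}$. These systems are ambient isotopic. By Proposition \ref{prop:welldefined}, we may glue the blocks so that they coincide. We also take $\varepsilon$ so small that the flow lines through the curves chosen inside the pages are not slowed down.

In this model, each connection is a separatrix that joins two saddles, or joins a saddle to infinity. These separatrices are pairwise disjoint and avoid $\OO$. Together with the saddles and the point at infinity, they form a finite connected graph in the sphere $\R^2\cup\{\infty\}$, each of whose edges is invariant.

Let $U$ be the complement of a spanning tree of this graph. It is an invariant open disc that contains $\OO$ and no fixed point. Each component of the tree minus $\infty$ is a properly embedded finite tree with one end, and has an unmarked half-plane as a neighborhood. Hence $U^*\to X$ is a homotopy equivalence. By Lemma \ref{lem:recognition}(iii), the class of the scheme is conjugate to the Brouwer mapping class $[g|_U;\OO]$.

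\subsection{Persistence of the saddles}
Conversely, let $(g_s)_{s\in[0,1]}$ be an isotopy of the plane, relative to $\OO$, from the model $g$ to a map without fixed points. Fix a packet. Let $t$ be the lift of $g$ that fixes a lift of its saddle, and let $(t_s)$ be the lifted isotopy with $t_0=t$. Define
\[
Z=\{(x,s)\in\widetilde X\times[0,1]\mid t_s(x)=x\}.
\]

\emph{The projection $Z\to\R^2$ is proper.} Indeed, fixed points of the maps $g_s$ do not accumulate on $\OO$. So a sequence in $Z$ with bounded projection can be written $(a_nx_n,s_n)$, with $a_n\in F$ and with $x_n$ in a compact subset of $\widetilde X$. We have $a_n^{-1}t_sa_n=b_nt_s$, where $b_n\in F$ does not depend on $s$. Since $b_nt_{s_n}$ fixes $x_n$, the $b_n$ take finitely many values. By Lemma \ref{lem:centralizer}, $b_n$ determines $a_n$. So the sequence stays in a compact set.

\emph{Some component of $Z$ is not compact.} The slice $s=0$ of $Z$ is a non-empty finite set of lifted saddles, so its total index is negative. If all the components through these points were compact, the slice would be contained in a compact open subset of the locally compact space $Z$. By homotopy invariance of the index, $t_1$ would have a fixed point. This is a contradiction. Let $C$ be a non-compact component.

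\emph{The element $t$ fixes an exit.} Take $n$ so large that $K_n$ meets the projection of $C$. If the projection of $C$ to $\widetilde X$ meets a component of the preimage of $X\setminus K_n$, then it meets the boundary of that component. By properness, this happens for at least one component, and for only finitely many. K\"onig's lemma gives an exit $(V_n)$ such that each $V_n$ contains a fixed point of some $t_s$.

Given $n$, choose $N\geq n$ such that $g_s(\R^2\setminus K_N)$ avoids $K_n$ for all $s$. Let $x\in V_N$ be fixed by some $t_s$. The lifted isotopy joins $tx$ to $x$ outside the preimage of $K_n$, so $tx\in V_n$. Hence $tV_N\subset V_n$. This shows that $t$ fixes the exit.

By Lemma \ref{lem:exits}, the element $t$ belongs to the stabilizer of a lifted source or sink. So the curves of the packet are homotopic in $M$ to a loop of $\Sigma_0^*\cup\Sigma_k^*$. By Lemma \ref{lem:graph}(i) and \eqref{eq:related}, they are related to a core curve in a source or a sink. Since the packet was arbitrary, the scheme is exposed. This concludes the proof of Theorem \ref{thm:B}.\qed

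\subsection{Examples}\label{sec:examples}

\begin{remark}[Few orbits]
Suppose that a normal scheme has length at least two. By (N2), some annulus $A\subset\Sigma_1$ contains a curve $c$ of the second splice that crosses a seam $u$ essentially. So $A$ has at least two marked points. A cross arc of its strip divides $P$ in two parts. By (P1), another seam of the packet of $u$ leads to a sink in the part before the arc. Symmetrically, another curve of the packet of $c$ comes from a source in the part after the arc. This sink and this source carry two further marked orbits, so $r\geq4$.

For $r\leq3$, the model is thus the time-one map of a flow. Removing each saddle together with one of its separatrices, we recover Le Roux's theorem that the class comes from a flow without fixed points. For $r=4$, the annulus $A$ has exactly two marked points, and the position of $c$ relative to $u$ plays the role of Bavard's tangle.
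\end{remark}

\begin{remark}[Long schemes]\label{rem:long}
Start with one twice-marked annulus and $r-2$ once-marked ones. Splice a curve separating the two marked points with a core curve of an unused once-marked annulus. This produces a new twice-marked annulus, whose points are separated by a seam. Repeat the operation, always choosing a curve that crosses the last seam essentially. The result is a normal scheme of length $r-2$. It is exposed, since each packet has a curve that comes from a source. By Theorem \ref{thm:A}, the $r-3$ successive intersection numbers are conjugacy invariants of the resulting Brouwer mapping class.
\end{remark}

\begin{remark}[A forced fixed point]
As first splice, take two disjoint copies of the first step of Remark \ref{rem:long}. As second splice, take one packet $(c,c')$, whose curves cross essentially the seams of the two twice-marked annuli. As third splice, apply the operation of Remark \ref{rem:long} to each of the two resulting annuli, with curves that cross the new seams essentially. We obtain a normal scheme with eight marked points. The curves $c$ and $c'$ are related, up to isotopy, only to each other and to their own seams. So the scheme is not exposed, and every homeomorphism in its class has a fixed point.
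\end{remark}

\section{Proof of Theorem \ref{thm:C}}

A \emph{boundary pattern} on a compact $3$-manifold $N$ is a graph in $\partial N$ without isolated vertices. We use the following case of the recognition theorem for Haken manifolds.

\begin{theorem*}[Haken--Hemion--Matveev, {\cite[Theorem 6.1.6]{Mat07}}]
Consider compact, connected, orientable, irreducible $3$-manifolds, other than the ball, with a non-empty boundary pattern whose complement in the boundary is incompressible. There is an algorithm that decides whether two of them are homeomorphic by a map respecting the patterns.
\end{theorem*}

Isotopy and disjointness of curves in a marked surface are decidable, by removing bigons. So the proof of Proposition \ref{prop:normalize} is an algorithm, and we may assume that the two schemes are normal. Exposure is decided by following the finitely many connections. By Theorem \ref{thm:B}, this settles the first question.

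For the second one, we build a compact version $N$ of the mapping torus. For each splice, slit $\Sigma_{j-1}\times[-1,1]$ along the products of its curves with $[0,1]$, and reglue by the rule of the splice. Stack these pieces along the surfaces $\Sigma_j$. If $k=0$, take $\Sigma_0\times[-1,1]$. We obtain solid tori glued along longitudinal annuli in the pattern of a tree, that is, a solid torus. The marked points trace $r$ properly embedded arcs in it. Let $N$ be the complement of thin open tubes around these arcs. It is irreducible, and by \eqref{eq:zigzag} it is homotopy equivalent to $M$.

The boundary of $N$ consists of the holed sources, the holed sinks, and connecting annuli, one for each boundary circle and one for each marked point. All these pieces are $\pi_1$-injective. Take as pattern the circles that separate them. To each lower circle of a source, attach three fixed non-homeomorphic trees, inside the connecting annulus and in the cyclic order given by the direction of the circle. Do the same for the upper circles of the sources, with three other trees. The complement of the pattern is still incompressible.

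An equivalence of schemes gives homeomorphisms $h_{j-1}\times\mathrm{id}$ of the pieces. They fit together once the isotopies from $h_{j-1}^+$ to $h_j$ are inserted in collars. After adjusting the tubes and the trees, we obtain a homeomorphism $N\to N'$ that respects the patterns.

Conversely, such a homeomorphism respects the lower and the upper circles of the sources, with their directions. It therefore induces an isomorphism $\eta_0:\Sigma_0\to\Sigma_0'$, which sends circles bounding a sink to circles bounding a sink. It preserves the degree, since $H_1(M)$ is generated by closed curves in the sources. By Proposition \ref{prop:unique}, the schemes are equivalent.

By Theorem \ref{thm:A}, the two classes are thus conjugate if, and only if, $N$ and $N'$ are homeomorphic as manifolds with boundary pattern. The recognition theorem decides this.\qed

\end{document}
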